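\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Dimension-free eigenvalue gaps for stable processes in symmetric convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\it Let $\lambda_1<\lambda_2$ be the first two eigenvalues of the symmetric $\alpha$-stable process, $0<\alpha<2$, killed upon leaving a centrally symmetric convex domain $D\subset\Rd$ of diameter $d_D$. We prove that
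$\lambda_2^{2/\alpha}-\lambda_1^{2/\alpha}\ge\pi^2/d_D^2$ for all $d$ and $\alpha$.
The power of the diameter is optimal for every $d\ge3$, and the constant cannot be improved by more than a factor of $3$. For the antisymmetric gap of Ba\~nuelos and Kulczycki, in domains with one plane of symmetry, we obtain the same bound, and in long domains we find the best dimension-free constant. The proofs rest on a comparison of the gap with the Poincar\'e constant of the squared ground state, and on a Poincar\'e inequality for this weight, which in general is not log-concave.}

\smallskip
\centerline{\bf Contents}
\begin{itemize}
\item[\S1.] {\sl Introduction}
\item[\S2.] {\sl Variational estimates}
\item[\S3.] {\sl Weighted Poincar\'e inequalities}
\item[\S4.] {\sl A ratio inequality}
\item[\S5.] {\sl Proof of Theorems \ref{main}, \ref{anti} and \ref{sharp}}
\item[\S6.] {\sl Concluding Remarks}
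\end{itemize}
\end{abstract}

\section{Introduction}

For Brownian motion in a convex domain of diameter $d_D$, the difference between the first two Dirichlet eigenvalues is at least $\pi^2/d_D^2$. This bound of Yu and Zhong \cite{YZ} follows from the log-concavity of the ground state \cite{BL} and a weighted Poincar\'e inequality, see Smits \cite{Sm}. The sharp bound $3\pi^2/d_D^2$, conjectured by van den Berg, was proved by Andrews and Clutterbuck \cite{AC}. For symmetric stable processes this route is closed: De Nitti, Fern\'andez-Real, Grube and Prasad \cite{DFGP} recently showed that the ground state fails to be log-concave in thin ellipsoids. The purpose of this paper is to show that, for domains with a center of symmetry, the inequality of Yu and Zhong nevertheless survives, with the same constant.

Let $X_t$ be the symmetric $\alpha$-stable process in $\Rd$, $0<\alpha<2$, with characteristic function $e^{-t|\xi|^\alpha}$. We write $s=\alpha/2$ and $H=(-\Delta)^s$. Throughout, $D\subset\Rd$ is a bounded convex domain with diameter $d_D$ and inradius $r_D$, and functions on $D$ are extended by zero. The Dirichlet form of $X_t$ killed upon leaving $D$ is
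\[
\E(u)=\int_{\Rd}|\xi|^\alpha|\widehat u(\xi)|^2\,d\xi ,
\]
where the Fourier transform is unitary. Its domain consists of all $u\in L^2(D)$ with $\E(u)<\infty$, and $C_c^\infty(D)$ is a core. There is an orthonormal basis of bounded continuous eigenfunctions $\varphi_n$ with eigenvalues $0<\lambda_1<\lambda_2\le\dots$, and $\varphi_1>0$ in $D$; see \cite{BK2} and the references there. It is convenient to put
\[
\Lambda_n=\lambda_n^{2/\alpha}.
\]

For $x=(x_1,x')$ let $\bar x=(-x_1,x')$. If $D$ is invariant under this reflection, we say that it is \emph{symmetric in $x_1$}. We then let $L=\sup\{x_1:x\in D\}$, we denote by $\lambda_*$ the smallest eigenvalue having an antisymmetric eigenfunction $\varphi_*$, and we put $\Lambda_*=\lambda_*^{2/\alpha}$. Clearly $\lambda_2\le\lambda_*$. The main theorem of Ba\~nuelos and Kulczycki \cite{BK2} states that for $\alpha=1$ and $r_D=1$,
\begin{equation}\label{BK}
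\lambda_*-\lambda_1\ge\frac{1}{2C(d)+1}\min\Big(\frac{\pi^2}{4L^2},1\Big),
\qquad C(d)=\frac{\pi d(d+2)}{4(d+1)}\ge\lambda_1 .
\end{equation}

Later work on the true gap $\lambda_2-\lambda_1$ in convex domains has concentrated on the plane. For planar domains symmetric in both axes, the bound $\lambda_2-\lambda_1\ge c_\alpha r_D^{2-\alpha}/d_D^2$ was proved in \cite{BK3} for $\alpha=1$ and by Dyda and Kulczycki \cite{DK} for all $\alpha$. The latter paper also finds the order of the gap in rectangles, and asks for the best bound in convex domains in $\Rd$. R.~Chen \cite{Ch} has recently determined the asymptotics of the smallest gap among all thin planar convex domains. For $d\ge3$ the best estimate known to us, with or without symmetry, is that of Kwa\'snicki \cite{Kw}. It holds for arbitrary bounded open sets and gives
\begin{equation}\label{Kw}
\lambda_2-\lambda_1\ge c_{d,\alpha}\,r_D^{\,d}/d_D^{\,d+\alpha}.
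\end{equation}

We call $D$ \emph{balanced} if it is invariant under a closed group $G\subset O(d)$ which fixes no nonzero vector. Examples are the centrally symmetric domains, $D=-D$, and the regular simplices. Let $R_D=\sup_{x\in D}|x|$. Our main result is the following.

\begin{thm}\label{main}
Let $d\ge1$, $0<\alpha<2$, and let $D\subset\Rd$ be a bounded convex domain with $D=-D$. Then
\begin{equation}\label{maineq}
\lambda_2^{2/\alpha}-\lambda_1^{2/\alpha}\ge\frac{\pi^2}{d_D^2}.
\end{equation}
More generally, if $D$ is balanced, then
$\Lambda_2-\Lambda_1\ge\min(\pi^2/d_D^2,\,3/R_D^2)\ge6/d_D^2$.
\end{thm}

Let $j_d$ be the first positive zero of the Bessel function $J_{d/2-1}$. By \cite{CS} and domain monotonicity, $\Lambda_1\le j_d^2/r_D^2$. This gives a purely geometric bound, in which the exponent $d+\alpha$ of (\ref{Kw}) is replaced by $2$.

\begin{cor}\label{geom}
If $D=-D$, then
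\[
\lambda_2-\lambda_1\ge\Big(\frac{j_d^2}{r_D^2}+\frac{\pi^2}{d_D^2}\Big)^{\alpha/2}-\Big(\frac{j_d}{r_D}\Big)^{\alpha}
\ge\frac{\alpha\pi^2}{4j_d^{\,2-\alpha}}\,\frac{r_D^{2-\alpha}}{d_D^2}.
\]
\end{cor}

In the setting of (\ref{BK}) we can also reach the constant of van den Berg.

\begin{thm}\label{anti}
For every $\eps\in(0,3)$ there is $c_\eps>0$, depending only on $\eps$, with the following property. For all $d\ge1$, all $0<\alpha<2$ and every bounded convex domain $D\subset\Rd$ which is symmetric in $x_1$,
\begin{equation}\label{antieq}
\lambda_*^{2/\alpha}-\lambda_1^{2/\alpha}\ge\frac{\pi^2}{4L^2}\,
\max\Big\{1,\ (3-\eps)\big(1-e^{-c_\eps L^2\Lambda_1}\big)\Big\}.
\end{equation}
\end{thm}

For $\alpha=1$ the first term in the maximum already implies (\ref{BK}), since $\sqrt{\lambda_1^2+\kappa}-\lambda_1\ge\min(\kappa,1)/(2\lambda_1+1)$. For fixed $\alpha$, the quantity $L^2\Lambda_1$ tends to infinity with $L/r_D$, by the lower bound in \cite{CS}. Thus in long domains the right side of (\ref{antieq}) is close to $3\pi^2/(4L^2)$. Long cylinders show how far these estimates can be improved.

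\begin{thm}\label{sharp}
Let $d+\alpha>3$, and let $D=(-L,L)\times B$, where $B$ is the unit ball of $\R^{d-1}$. There is a finite constant $\Theta_{d,\alpha}$ such that
\[
\limsup_{L\to\infty}\,4L^2(\Lambda_*-\Lambda_1)\le(4\Theta_{d,\alpha}-1)\pi^2 .
\]
Moreover, $\limsup_{d\to\infty}\Theta_{d,\alpha}\le1$.
\end{thm}

Consequently the power of $d_D$ in Theorem \ref{main} and Corollary \ref{geom} is optimal for all $d\ge3$ and all $\alpha$. For each $\alpha$, the best dimension-free constant in (\ref{maineq}) lies between $\pi^2$ and $3\pi^2$, and the number $3$ in (\ref{antieq}) cannot be increased. In the plane with $\alpha\le1$ the gap of a thin domain is of larger order than our bound, see \cite{DK}, \cite{Ch}.

We have not been able to remove the symmetry from Theorem \ref{main}. We expect that it is not needed.

\begin{conj}\label{conj}
Inequality (\ref{maineq}) holds for every bounded convex domain.
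\end{conj}

The paper is organized as follows. In \S2 we show that $\Lambda_2-\Lambda_1$ is at least the Poincar\'e constant of the measure $\varphi_1^2\,dx$. This follows the plan of \cite{BK2}, with the Caffarelli--Silvestre extension in place of the Steklov problem, and with no loss in the constants.

In \S3 we estimate this Poincar\'e constant. As observed in \cite{BK2}, subordination exhibits $\varphi_1^2$ as a limit of mixtures of log-concave functions. This is enough for antisymmetric test functions, whose mean vanishes for every component of the mixture. The difficulty is with symmetric test functions, for which the variance of the means has to be controlled. We do this by using the logarithms of the jumps of the subordinator as coordinates. In these coordinates the mixing measure is log-concave, by the inequality behind the (B) theorem of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}. Logarithmic scales were used for Gaussian mixtures by Eskenazis, Nayar and Tkocz \cite{ENT}; related inequalities appear in \cite{BaK}, \cite{CR} and \cite{MNT}.

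In \S4 we prove the ratio inequality which produces the factor $3$ in Theorem \ref{anti}. The theorems are proved in \S5, and \S6 discusses what remains open.

\section{Variational estimates}

In this section $\varphi=\varphi_1$ and $k=\lambda_1^{1/\alpha}$. We first recall the extension of Caffarelli and Silvestre \cite{CaS}. Let
\[
\theta(r)=\frac{2^{1-s}}{\Gamma(s)}\,r^sK_s(r),\qquad
\zeta(r)=-r^{1-\alpha}\theta'(r)=\frac{2^{1-s}}{\Gamma(s)}\,r^{1-s}K_{1-s}(r),
\]
where $K_s$ is the modified Bessel function. Both functions are positive and continuous on $[0,\infty)$ and decay exponentially. We have $\theta(0)=1$, and we put $c_\alpha=\zeta(0)$. Furthermore,
\begin{equation}\label{ode}
(r^{1-\alpha}\theta')'=r^{1-\alpha}\theta,\qquad \lim_{r\to\infty}\theta'(r)/\theta(r)=-1 .
\end{equation}
The \emph{extension} of $u\in L^2(\Rd)$ is the function $U(x,y)$, $y>0$, defined by $\widehat U(\xi,y)=\theta(y|\xi|)\widehat u(\xi)$. It is the convolution of $u$ with the probability density $c\,y^\alpha(y^2+|x|^2)^{-(d+\alpha)/2}$, and it satisfies
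\begin{equation}\label{ext}
\operatorname{div}(y^{1-\alpha}\nabla U)=0,\qquad
\int_0^\infty\!\!\int_{\Rd}y^{1-\alpha}|\nabla U|^2\,dx\,dy=c_\alpha\E(u).
\end{equation}
Here $\nabla$ is the gradient in $(x,y)$. We write $U_n$ for the extension of $\varphi_n$, and we set
\[
\vartheta(y)=\theta(ky),\qquad w(y)=y^{1-\alpha}\vartheta(y)^2 .
\]

\begin{thm}\label{comparison}
Let $\kappa>0$. Suppose that
\begin{equation}\label{P}
\int_D|\nabla f|^2\varphi^2\,dx\ge\kappa\int_Df^2\varphi^2\,dx
\end{equation}
for all $f\in C^\infty(\Rd)$ with $\int_Df\varphi^2=0$. Then $\Lambda_2-\Lambda_1\ge\kappa$. If $D$ is symmetric in $x_1$ and (\ref{P}) holds for all antisymmetric $f\in C^\infty(\Rd)$, then $\Lambda_*-\Lambda_1\ge\kappa$.
\end{thm}

The proof requires three auxiliary results. To avoid questions of boundary regularity we use the mollification $\phi=\varphi*\eta$, where $\eta$ is a smooth probability density supported in a small ball $B(0,\delta)$. Then $\phi\in C_c^\infty(\Rd)$, and
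\begin{equation}\label{moll}
H\phi\le\lambda_1\phi\ \text{ on }\Rd,\qquad
H\phi(x)=\lambda_1\phi(x)\ \text{ if }\overline{B(x,\delta)}\subset D .
\end{equation}
The equality is the weak eigenvalue equation tested with $\eta(x-\cdot)$. For the inequality, the free semigroup dominates the killed one, so $e^{-tH}\varphi\ge e^{-\lambda_1t}\varphi$ on $\Rd$. Now convolve with $\eta$ and differentiate at $t=0$. We denote the extension of $\phi$ by $\Phi$.

\begin{lem}\label{lower}
For $x\in\Rd$ and $y>0$ we have $U_1(x,y)\ge\vartheta(y)\varphi(x)$.
\end{lem}

For $\alpha=1$ this is Lemma 2.1 of \cite{BK2}. Its behavior as $y\to0$ is closely related to the inequality $-\Delta\varphi>\Lambda_1\varphi$ of \cite{DFGP}, whose proof also starts from the sign of $\lambda_1\varphi-H\varphi$.

\begin{proof}
By (\ref{ode}) and (\ref{ext}), the function $V=\Phi/\vartheta$ solves
$\Delta_xV+w^{-1}(wV_y)_y+k^2V=0$. Differentiating in $y$, we see that $W=wV_y$ solves
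\[
\Delta_xW+w(w^{-1}W_y)_y+k^2W=0 .
\]
The same computation with the constant $1$ in place of $\Phi$ gives the positive solution $W_0(y)=w(1/\vartheta)'=k^\alpha\zeta(ky)$. Hence
$Z=W/W_0=\Phi-\vartheta\Phi_y/\vartheta'$ solves an equation
\[
\Delta_xZ+Z_{yy}+b(y)Z_y=0,\qquad y>0,
\]
with $b$ smooth. Its Fourier transform in $x$ is
\[
\widehat Z(\xi,y)=\widehat\phi(\xi)\Big(\theta(y|\xi|)-\frac{\theta(ky)\,|\xi|^\alpha\zeta(y|\xi|)}{k^\alpha\zeta(ky)}\Big).
\]
Since $\widehat\phi$ is a Schwartz function, $y\mapsto\widehat Z(\cdot,y)$ is a continuous map of $[0,\infty)$ into $L^1(\Rd)$. It tends to $0$ as $y\to\infty$. Indeed, the second term in the bracket equals
\[
\frac{\theta(ky)}{k\theta'(ky)}\,|\xi|\,\theta'(y|\xi|),
\]
which is $O(1/y)$ uniformly in $\xi$, by (\ref{ode}) and the boundedness of $r\theta'(r)$. It follows that $Z$ is continuous on the closed half-space and vanishes at infinity. On the boundary, $Z=\phi-H\phi/\lambda_1\ge0$ by (\ref{moll}). The maximum principle gives $Z\ge0$. Thus $V$ is nondecreasing in $y$, and $\Phi\ge\vartheta\phi$. Now let $\delta\to0$.
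\end{proof}

For $\alpha=1$ the next result holds with equality, by the variational formula of \cite{BK2}. Only the inequality is needed here.

\begin{prop}\label{ground}
For $n\ge2$,
\[
c_\alpha(\lambda_n-\lambda_1)\ge\int_0^\infty\!\!\int_{\Rd}y^{1-\alpha}U_1^2\,|\nabla(U_n/U_1)|^2\,dx\,dy .
\]
\end{prop}

\begin{proof}
Let $u\in C_c^\infty(D)$ have extension $U$. Take $\delta$ so small that $H\phi=\lambda_1\phi$ on the support of $u$. Since $|u|\le C\phi$, the function $F=U/\Phi$ is bounded. We have
\[
y^{1-\alpha}|\nabla U|^2=y^{1-\alpha}\Phi^2|\nabla F|^2+\operatorname{div}(y^{1-\alpha}FU\,\nabla\Phi).
\]
Integrate this over $\{y>\eps,\ |(x,y)|<\rho\}$. For large $\rho$, on the spherical part of the boundary we have $|U|\le C\rho^{-d}$ and $y^{1-\alpha}|\nabla\Phi|\le C\rho^{-d-\alpha}$. The flux through that part therefore vanishes as $\rho\to\infty$. The flat part contributes $-\int\eps^{1-\alpha}\Phi_yFU(x,\eps)\,dx$. As $\eps\to0$ we have, in $L^2(\Rd)$,
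\[
-\eps^{1-\alpha}\Phi_y(\cdot,\eps)\to c_\alpha H\phi,\qquad FU(\cdot,\eps)\to u^2/\phi,
\]
where $u^2/\phi$ is taken to be zero off the support of $u$. Hence
\[
c_\alpha\big(\E(u)-\lambda_1\|u\|_2^2\big)=\int_0^\infty\!\!\int_{\Rd}y^{1-\alpha}\Phi^2|\nabla(U/\Phi)|^2\,dx\,dy .
\]
Let $\delta\to0$, and then let $u\to\varphi_n$ in the form norm. In both limits the extensions and their gradients converge locally uniformly in $y>0$, so Fatou's lemma applies.
\end{proof}

The last ingredient is the sharp form, for all $\alpha$, of Lemma 4.1 in \cite{BK2}.

\begin{lem}\label{oned}
If $g\in C[0,\infty)\cap C^1(0,\infty)$ and $\kappa>0$, then
\[
\int_0^\infty(g'^2+\kappa g^2)\,w\,dy\ge c_\alpha\big((k^2+\kappa)^s-k^\alpha\big)\,g(0)^2 .
\]
\end{lem}

\begin{proof}
We may assume that the integral is finite. Let $l=\sqrt{k^2+\kappa}$, $h(y)=\theta(ly)/\theta(ky)$ and $Q=-wh'/h$. By (\ref{ode}), $(wh')'=\kappa wh$, and so
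\[
(g'^2+\kappa g^2)w=(g'-gh'/h)^2w-(Qg^2)'\ge-(Qg^2)' .
\]
We have $Q(0+)=c_\alpha(l^\alpha-k^\alpha)$, and $Q/w\to l-k$ at infinity. Since $wg^2$ is integrable, $Qg^2\to0$ along some sequence tending to infinity. Integrating the last display proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Put $F=U_2/U_1$, $m(y)=\int_DF(x,y)\varphi^2\,dx$ and $g=F-m$. For each $y>0$ the function $F(\cdot,y)$ is smooth on $\Rd$, so (\ref{P}) applies to $g(\cdot,y)$. Also $\int_DF_y^2\varphi^2\ge\int_Dg_y^2\varphi^2$, because $g_y$ is $F_y$ minus its mean. Proposition \ref{ground} and Lemma \ref{lower} now give
\[
c_\alpha(\lambda_2-\lambda_1)\ge\int_D\varphi^2\int_0^\infty(g_y^2+\kappa g^2)\,w\,dy\,dx .
\]
By Lemma \ref{lower}, $|F|\varphi^2\le\|\varphi_2\|_\infty\varphi/\vartheta$. Dominated convergence shows that $m(y)\to\int\varphi_2\varphi=0$ as $y\to0$. Hence $g(x,0+)=\varphi_2(x)/\varphi(x)$ for $x\in D$, and Lemma \ref{oned} yields
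\[
\lambda_2-\lambda_1\ge(k^2+\kappa)^s-k^\alpha=(\Lambda_1+\kappa)^s-\lambda_1 .
\]
This says that $\Lambda_2\ge\Lambda_1+\kappa$. For the second assertion use $\varphi_*$ in place of $\varphi_2$. Then $F(\cdot,y)$ is antisymmetric and $m=0$.
\end{proof}

\section{Weighted Poincar\'e inequalities}

We begin by stating three known inequalities. In each of them $\Omega\subset\R^m$ is a bounded convex domain, and $h$ is smooth in a neighborhood of $\overline\Omega$.

\begin{prop}[Payne--Weinberger \cite{PW}; see \cite{Sm}, \cite{FNT} for weights]\label{PW}
If $\mu$ is a probability measure on $\Omega$ with a positive log-concave density, then
$\int|\nabla h|^2d\mu\ge\pi^2d_\Omega^{-2}\Var_\mu h$.
\end{prop}

\begin{prop}[Brascamp--Lieb \cite{BL}]\label{BL}
Let $W$ be smooth on $\R^m$ with positive definite Hessian $W''$, and let $\mu$ be the probability measure on $\Omega$ with density proportional to $e^{-W}$. Then
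$\Var_\mu h\le\int\langle(W'')^{-1}\nabla h,\nabla h\rangle\,d\mu$.
\end{prop}

\begin{prop}[Cordero-Erausquin--Fradelizi--Maurey \cite{CFM}]\label{CFM}
Let $A$ be a positive definite matrix, and let $\mu$ be the probability measure on $\Omega$ with density proportional to $e^{-\langle Ax,x\rangle/2}$. If $\int\nabla h\,d\mu=0$, then
\[
\Var_\mu h\le\frac12\int\langle A^{-1}\nabla h,\nabla h\rangle\,d\mu .
\]
\end{prop}

The last two results are often stated for measures on all of $\R^m$, and the last one for $A=I$. The forms above follow by a linear change of variables, and by approximating $1_\Omega$ with smooth log-concave functions. (In Proposition \ref{CFM} one subtracts from $h$ a linear function, which tends to zero along the approximation.)

We next approximate $\varphi_1$ by multiple integrals. Let $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, let $P_t$ be convolution with $p_t$, and let
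\[
\nu(dt)=\frac{s}{\Gamma(1-s)}\,t^{-1-s}\,dt,\qquad\text{so that}\qquad v^s=\int_0^\infty(1-e^{-tv})\,\nu(dt).
\]
For $N\ge2$ let $\nu_N$ be the restriction of $\nu$ to $(1/N,N)$, let $M_N$ be its mass, and put
\[
\psi_N(v)=\int(1-e^{-tv})\,\nu_N(dt),\qquad T_N=\int1_DP_t1_D\,\nu_N(dt).
\]
The operator $T_N$ is compact and nonnegative on $L^2(D)$, and its kernel is strictly positive. Thus $\|T_N\|$ is a simple eigenvalue, with a positive normalized eigenfunction $\phi_N$, and
\begin{equation}\label{power}
T_N^n1/\|T_N^n1\|_2\to\phi_N\quad\text{in }L^2(D)\text{ as }n\to\infty .
\end{equation}
By Plancherel's theorem, $\phi_N$ minimizes $\int\psi_N(|\xi|^2)|\widehat u|^2$ among unit vectors of $L^2(D)$, and the minimum is $\lambda^{(N)}=M_N-\|T_N\|$.

\begin{lem}\label{compact}
Let $a_N\ge0$ be nondecreasing functions on $[0,\infty)$ converging pointwise to $a$, where $a(v)\to\infty$ as $v\to\infty$. Let $u_N$ be unit vectors of $L^2(D)$ such that $I_N=\int a_N(|\xi|^2)|\widehat u_N|^2$ is bounded. Then a subsequence of $u_N$ converges in $L^2(D)$ to a function $u$ with $\int a(|\xi|^2)|\widehat u|^2\le\liminf I_N$.
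\end{lem}

\begin{proof}
Choose a subsequence along which $I_N$ tends to its lower limit and $u_N$ converges weakly to some $u$. Since $D$ is bounded, $\widehat u_N\to\widehat u$ pointwise and boundedly. Moreover,
$\limsup\int_{|\xi|>\rho}|\widehat u_N|^2\le\sup I_N/a(\rho^2)$, which is small for large $\rho$. Hence the convergence is strong, and Fatou's lemma gives the inequality.
\end{proof}

We have $\psi_N(v)\uparrow v^s$, so $\lambda^{(N)}\le\lambda_1$. Apply Lemma \ref{compact} to any subsequence of $\phi_N$. Since $\lambda_1$ is simple, we obtain
\begin{equation}\label{limit}
\phi_N\to\varphi_1\ \text{ in }L^2(D),\qquad \lambda^{(N)}\to\lambda_1 .
\end{equation}
By (\ref{power}) and (\ref{limit}), $\varphi_1^2$ is a limit in $L^1(D)$ of constant multiples of the functions $(T_N^n1)^2$. It is therefore enough to prove the inequalities below with these weights.

The first of them uses the argument of \cite{BK2}, and part (i) is contained in Theorem 3.1 of that paper.

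\begin{prop}\label{odd}
Let $f\in C^\infty(\Rd)$.
\begin{itemize}
\item[(i)] If $D$ is symmetric in $x_1$ and $f$ is antisymmetric, then (\ref{P}) holds with $\kappa=\pi^2/(4L^2)$.
\item[(ii)] If $D$ is invariant under a closed group $G\subset O(d)$ and $\int_Gf\circ g\,dg=0$, then (\ref{P}) holds with $\kappa=\pi^2/d_D^2$.
\end{itemize}
\end{prop}

\begin{proof}
The function $(T_N^n1)^2$ is a mixture of products of two functions of the form $P_{t_1}1_D\cdots P_{t_n}1_D$. Each such product is positive and log-concave on $D$, by Pr\'ekopa's theorem (see \cite{BL}), and it has all the symmetries of $D$. In case (ii), $f$ has mean zero with respect to each product, and Proposition \ref{PW} applies on $D$. In case (i), Proposition \ref{PW} applies on each segment of $D$ parallel to the $x_1$-axis. Now integrate over the mixture and pass to the limit.
\end{proof}

We turn to invariant functions. The key step is an inequality for a Gaussian perturbation of $\varphi_1^2$.

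\begin{prop}\label{gauss}
Let $D$ be balanced with group $G$, and let $\beta>0$. Let $\mu$ be the probability measure with density proportional to $e^{-\beta|x|^2/2}\varphi_1^2$. If $f$ is $G$-invariant and smooth near $\overline D$, then
\[
\Var_\mu f\le\frac1{2\beta}\int|\nabla f|^2\,d\mu .
\]
\end{prop}

\begin{proof}
We may replace $\varphi_1$ by $T_N^n1$. Consider chains $(x_{-n},\dots,x_n)\in D^{2n+1}$, and put $z_i=x_{i+1}-x_i$ and $q_i=|z_i|^2/4$ for $-n\le i<n$. The substitution $t_i=e^{-\sigma_i}$ gives
\[
p_{t_i}(z_i)\,\nu_N(dt_i)=c\,e^{(d/2+s)\sigma_i}\exp(-e^{\sigma_i}q_i)\,d\sigma_i,\qquad|\sigma_i|<\log N .
\]
For $\sigma\in\R^{2n}$ let $\mu_\sigma$ be the probability measure on $D^{2n+1}$ with density
\[
Z(\sigma)^{-1}\exp\Big(-\frac\beta2|x_0|^2-\sum_ie^{\sigma_i}q_i\Big).
\]
We write $E_\sigma$, $\Var_\sigma$ and $\Cov_\sigma$ for expectation, variance and covariance under $\mu_\sigma$. Let $\pi$ be the probability measure on the cube $(-\log N,\log N)^{2n}$ with density proportional to $e^{-W}$, where
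\[
W(\sigma)=-\log Z(\sigma)-(d/2+s)\sum_i\sigma_i .
\]
Then $\mu$ is the law of $x_0$ under $\int\mu_\sigma\,\pi(d\sigma)$. Regard $f=f(x_0)$ as a function of the chain, and let $\bar f(\sigma)=E_\sigma f$. We have
\begin{equation}\label{total}
\Var_\mu f=\int\Var_\sigma f\,d\pi+\Var_\pi\bar f .
\end{equation}

For $a\in\R^{2n}$ put $q_a=\sum a_ie^{\sigma_i}q_i$. Differentiation under the integral sign gives
\begin{equation}\label{deriv}
\langle a,\nabla\bar f\rangle=-\Cov_\sigma(f,q_a),\qquad
\langle W''a,a\rangle=E_\sigma\sum_ia_i^2e^{\sigma_i}q_i-\Var_\sigma q_a .
\end{equation}
Fix $\sigma$, $a$ and $b\in\R$, and let $h=bf-q_a$. Both $h$ and $\mu_\sigma$ are invariant when an element of $G$ acts on all points of the chain. Thus each of the vectors $E_\sigma\nabla_{x_i}h\in\Rd$ is fixed by $G$, and hence is zero. This allows us to apply Proposition \ref{CFM}. In the linear coordinates $(x_0,z_{-n},\dots,z_{n-1})$ the matrix $A$ is diagonal, with blocks $\beta I$ and $\frac12e^{\sigma_i}I$. We obtain
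\[
\Var_\sigma(bf-q_a)\le\frac{b^2}{2\beta}E_\sigma|\nabla f|^2+E_\sigma\sum_ia_i^2e^{\sigma_i}q_i .
\]
Put $\Delta(\sigma)=\frac1{2\beta}E_\sigma|\nabla f|^2-\Var_\sigma f$. By (\ref{deriv}), the last inequality reads
\begin{equation}\label{joint}
2b\,\langle a,\nabla\bar f\rangle\le b^2\Delta(\sigma)+\langle W''a,a\rangle .
\end{equation}
Taking $b=0$ shows that $W$ is convex. Taking $b=1$ and $a=(W''+\eps I)^{-1}\nabla\bar f$, with $\eps>0$, gives
\[
\langle(W''+\eps I)^{-1}\nabla\bar f,\nabla\bar f\rangle\le\Delta(\sigma).
\]
Apply Proposition \ref{BL} to $\bar f$ with the potential $W+\eps|\sigma|^2/2$, and let $\eps\to0$. The result is $\Var_\pi\bar f\le\int\Delta\,d\pi$. Together with (\ref{total}), this proves the proposition.
\end{proof}

It remains to remove the Gaussian factor. Bounding it between two constants would lose too much, so we move most of it into the test function.

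\begin{thm}\label{poincare}
Let $D$ be balanced and let $f\in C^\infty(\Rd)$ satisfy $\int_Df\varphi_1^2=0$. Then (\ref{P}) holds with $\kappa=\min(\pi^2/d_D^2,\,3/R_D^2)$.
\end{thm}

\begin{proof}
By scaling we may assume that $R_D=1$. Averaging over $G$ is an orthogonal projection for both quadratic forms in (\ref{P}). In view of Proposition \ref{odd}(ii), it is enough to prove (\ref{P}) with $\kappa=3$ for $G$-invariant $f$.

Let $\chi=1-|x|^2/2$, so that $1/2\le\chi\le1$ on $D$. Put
\[
g=f-c,\qquad h=g\sqrt\chi\,e^{|x|^2},
\]
where the constant $c$ is chosen so that $\int he^{-2|x|^2}\varphi_1^2=0$. Proposition \ref{gauss}, applied to $h$ with $\beta=4$, gives
\[
8\int\chi g^2\varphi_1^2\le\int\chi\,\Big|\nabla f+\Big(2-\frac1{2\chi}\Big)g\,x\Big|^2\varphi_1^2 .
\]
We use the elementary inequality $\chi|p+q|^2\le|p|^2+\frac{\chi}{1-\chi}|q|^2$. Since $|x|^2=2(1-\chi)$, the right side is at most
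\[
\int|\nabla f|^2\varphi_1^2+\int\Big(8\chi-4+\frac1{2\chi}\Big)g^2\varphi_1^2 .
\]
Therefore
\[
\int|\nabla f|^2\varphi_1^2\ge\int\Big(4-\frac1{2\chi}\Big)g^2\varphi_1^2\ge3\int(f-c)^2\varphi_1^2\ge3\int f^2\varphi_1^2 . \qedhere
\]
\end{proof}

\section{A ratio inequality}

In this section $D$ is symmetric in $x_1$, $L=1$, and $D_+=\{x\in D:x_1>0\}$. Let $P_t^\pm$ be the operators on $L^2(D_+)$ with the positive kernels $p_t(x-y)\pm p_t(x-\bar y)$. They represent $1_DP_t1_D$ on symmetric and on antisymmetric functions. Let $S_t^\pm$ be the corresponding operators for the interval $(-1,1)$. These act on $L^2(0,1)$ and have the kernels
\[
p^+_t(u,v)=\frac{e^{-(u^2+v^2)/4t}}{\sqrt{\pi t}}\cosh\frac{uv}{2t},\qquad
p^-_t(u,v)=p^+_t(u,v)\tanh\frac{uv}{2t}.
\]

\begin{prop}\label{ratio}
For every $b\in(0,3\pi^2/4)$ there is $t_0\in(0,1/b)$, depending only on $b$, such that the function $\rho(t)=1-b\min(t,t_0)$ satisfies
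\[
\langle1,P^-_{t_1}\cdots P^-_{t_n}1\rangle\le2\rho(t_1)\cdots\rho(t_n)\,\langle1,P^+_{t_1}\cdots P^+_{t_n}1\rangle
\]
for all $n$ and all $t_1,\dots,t_n>0$.
\end{prop}

Comparing such ratios of multiple integrals with those for an interval goes back to Davis \cite{Da} and to Ba\~nuelos and M\'endez-Hern\'andez \cite{BM}. The additional point here is an estimate for the interval which is multiplicative in the $t_i$ and holds for steps of all sizes.

\begin{lem}\label{interval}
Let $h(u)=\cos(\pi u/2)$ and $b\in(0,3\pi^2/4)$. There are $t_0\in(0,1/b)$ and a positive function $m$ such that, for all $t>0$,
\[
S_t^+h\ge m(t)h,\qquad\|S_t^-\|\le\big(1-b\min(t,t_0)\big)\,m(t).
\]
\end{lem}

\begin{proof}
In this proof $p_t$ is the one-dimensional Gaussian kernel. Let $\tau=2/\pi^2$. Define $m(t)=e^{-\pi^2t/4}$ for $t\le\tau$ and $m(t)=(4\pi t)^{-1/2}$ for $t>\tau$, and put $r(t)=\|S_t^-\|/m(t)$.

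Suppose first that $t>\tau$. The probability density $\frac\pi4h$ on $(-1,1)$ has mean $0$ and variance $1-8/\pi^2$. By Jensen's inequality,
\[
S_t^+h(u)\ge m(t)\,\frac4\pi\exp\Big(-\frac{u^2+1-8/\pi^2}{4t}\Big)
\ge m(t)\,\frac4\pi e^{1-\pi^2/8}\,e^{-\pi^2u^2/8}\ge m(t)h(u).
\]
Here we used $\frac4\pi e^{1-\pi^2/8}=1.007\ldots$ and $\cos z\le e^{-z^2/2}$ for $|z|\le\pi/2$. The operator $S_t^-$ is nonnegative, so its norm is at most its trace. Hence
\begin{equation}\label{large}
r(t)\le\int_0^1(1-e^{-u^2/t})\,du\le1-e^{-1/(3t)}\le1-e^{-\pi^2/6}.
\end{equation}

Now let $t\le\tau$. Then $S_t^+h\ge m(t)h$, because $p_t$ dominates the Dirichlet heat kernel of $(-1,1)$. Let $l>1$. By the reflection principle, $p_t^-(u,v)$ is at most the Dirichlet heat kernel of $(0,l)$ plus $p_t(2l-u-v)$. By Schur's test, the latter kernel has norm at most $\int_{2(l-1)}^\infty p_t\le\frac12e^{-(l-1)^2/t}$ on $L^2(0,1)$. Thus
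\begin{equation}\label{small}
r(t)\le e^{-\pi^2t(l^{-2}-1/4)}+\tfrac12e^{\pi^2t/4}e^{-(l-1)^2/t}.
\end{equation}
Take $l=3/2$. The first term is $e^{-z}$ with $z=7\pi^2t/36\le7/18$, so it is at most $1-\frac{29}{36}z\le1-1.5\,t$. Since $e^{-1/(4t)}\le4t/e$, the second term is at most $2e^{-1/2}t\le1.25\,t$. Therefore $r(t)\le1-t/4$ for $t\le\tau$.

Finally, (\ref{small}) with $l$ close to $1$ shows that $r(t)\le1-bt$ on some interval $(0,\tau']$. By (\ref{large}) and the previous paragraph, $r^*=\sup_{t\ge\tau'}r(t)<1$. Take $t_0=\min(\tau',(1-r^*)/b)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ratio}]
Both sides are integrals over points $(u_i,x_i')\in D_+$, $0\le i\le n$. They contain the same Gaussian factor in the variables $x_i'$. It is therefore enough to compare the integrals in $u_0,\dots,u_n$ for fixed $x_0',\dots,x_n'$. These are taken over a box $\prod(0,l_i)$ with $0<l_i\le1$.

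Let $\mathbf P$ be the probability measure on $(0,1)^{n+1}$ with density proportional to $\prod p^+_{t_i}(u_{i-1},u_i)$, and let $\Psi=\prod\tanh(u_{i-1}u_i/2t_i)$. The ratio of the two integrals is $\mathbf E[\Psi\mid u_i<l_i\text{ for all }i]$. Since $\partial_u\partial_v\log p_t^+(u,v)\ge0$, the FKG inequality applies to $\mathbf P$: bounded functions which are nondecreasing in each variable are nonnegatively correlated \cite{KR}. The function $\Psi$ is increasing and the indicator of the box is nonincreasing. So the ratio is at most
\[
\mathbf E\Psi=\frac{\langle1,S^-_{t_1}\cdots S^-_{t_n}1\rangle}{\langle1,S^+_{t_1}\cdots S^+_{t_n}1\rangle}.
\]
The numerator is at most $\prod\|S^-_{t_i}\|$. Since $0\le h\le1$ and $\|h\|_2^2=1/2$, the denominator is at least $\frac12\prod m(t_i)$. Lemma \ref{interval} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{anti} and \ref{sharp}}

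\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{comparison} and \ref{poincare} give
\[
\Lambda_2-\Lambda_1\ge\min(\pi^2/d_D^2,\,3/R_D^2).
\]
If $D=-D$, then $d_D=2R_D$ and $3/R_D^2=12/d_D^2$, which proves (\ref{maineq}). For any balanced $D$ and $x\in D$ we have $\int_Ggx\,dg=0$. Hence $2|x|^2=\int_G|x-gx|^2\,dg\le d_D^2$, and so $3/R_D^2\ge6/d_D^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{geom}]
Let $\kappa=\pi^2/d_D^2$ and $v=j_d^2/r_D^2$. The function $u\mapsto(u+\kappa)^s-u^s$ is decreasing and $\Lambda_1\le v$, which gives the first inequality. Since $j_d\ge\pi/2$ and $d_D\ge2r_D$, we have $\kappa\le v$. Thus $(v+\kappa)^s-v^s\ge s\kappa(2v)^{s-1}\ge\frac12s\kappa v^{s-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anti}]
The bound $\Lambda_*-\Lambda_1\ge\pi^2/(4L^2)$ follows from Theorem \ref{comparison} and Proposition \ref{odd}(i). For the other bound we scale so that $L=1$. Put $b=(3-\eps)\pi^2/4$, and let $t_0$ and $\rho$ be as in Proposition \ref{ratio}. Define
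\[
T_N^-=\int P_t^-\,\nu_N(dt),\qquad\widetilde T_N=\int\rho(t)\,1_DP_t1_D\,\nu_N(dt).
\]
The operator $T_N^-$ is compact and nonnegative, with a positive kernel. Hence $\|T_N^-\|=\lim_n\langle1,(T_N^-)^n1\rangle^{1/n}$. Integrating the inequality of Proposition \ref{ratio} against $\nu_N^{\otimes n}$, we find that $\|T_N^-\|\le\|\widetilde T_N\|$. Consequently
\begin{equation}\label{star}
\lambda_*\ge\int\psi_N(|\xi|^2)|\widehat\varphi_*|^2\ge M_N-\|T_N^-\|\ge M_N-\|\widetilde T_N\|
=\inf_u\int\widetilde\psi_N(|\xi|^2)|\widehat u|^2 .
\end{equation}
Here the infimum is over unit vectors of $L^2(D)$, and
$\widetilde\psi_N(v)=\int(1-\rho(t)e^{-tv})\,\nu_N(dt)$.

The quotient $\widetilde\psi_N'(v)/\psi_N'(v)$ is the mean of $\rho$ under the probability measure proportional to $te^{-tv}\nu_N(dt)$. It lies in $[0,1]$. Its derivative in $v$ is $-\Cov(\rho(t),t)$, which is nonnegative because $\rho$ is nonincreasing. If $\gamma_N$ is the value of the quotient at $v=\Lambda_1$, it follows that
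\[
\widetilde\psi_N(v)\ge\widetilde\psi_N(\Lambda_1)+\gamma_N\big(\psi_N(v)-\psi_N(\Lambda_1)\big),\qquad v\ge0 .
\]
Inserting this in (\ref{star}) gives
\[
\lambda_*\ge\widetilde\psi_N(\Lambda_1)+\gamma_N\big(\lambda^{(N)}-\psi_N(\Lambda_1)\big).
\]
The last term tends to zero by (\ref{limit}). Therefore
\[
\lambda_*-\lambda_1\ge\int_0^\infty(1-\rho(t))e^{-t\Lambda_1}\nu(dt)
\ge b\int_0^{t_0}te^{-t\Lambda_1}\nu(dt)
\ge b\,(1-e^{-t_0\Lambda_1})\,s\Lambda_1^{s-1}.
\]
In the last step we used $\int_0^\infty te^{-tv}\nu(dt)=sv^{s-1}$ and
\[
\int_{t_0}^\infty t^{-s}e^{-tv}dt\le e^{-t_0v}\int_0^\infty t^{-s}e^{-tv}dt .
\]
On the other hand, $\lambda_*-\lambda_1\le s\Lambda_1^{s-1}(\Lambda_*-\Lambda_1)$ by concavity. This proves (\ref{antieq}) with $c_\eps=t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $n=d-1$. Let $\phi$ be the normalized ground state of the stable process in $B\subset\R^n$, and denote its eigenvalue by $\ell^s$. Put
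\[
\Theta_{d,\alpha}=\ell^{1-s}\int_{\R^n}|\eta|^{\alpha-2}|\widehat\phi(\eta)|^2\,d\eta .
\]
This is finite, because $\widehat\phi$ is bounded and square integrable, and $n+\alpha>2$.

Use the antisymmetric test function $L^{-1/2}\sin(\pi x_1/L)\phi(x')$, together with the inequality
$(\xi_1^2+|\eta|^2)^s\le|\eta|^\alpha+s\xi_1^2|\eta|^{\alpha-2}$. We obtain
$\lambda_*\le\ell^s+s\ell^{s-1}\Theta_{d,\alpha}\pi^2/L^2$, and so
\begin{equation}\label{up}
\limsup_{L\to\infty}L^2(\Lambda_*-\ell)\le\pi^2\Theta_{d,\alpha}.
\end{equation}

To bound $\lambda_1$ from below, note that for fixed $\xi_1$ the partial Fourier transform of $\varphi_1$ in $x_1$ is supported in $\overline B$. The function $v\mapsto(\xi_1^2+v^{1/s})^s$ is convex and increasing. Jensen's inequality in the variable $\eta$ therefore gives
\[
\int(\xi_1^2+|\eta|^2)^s|\widehat\varphi_1|^2\,d\eta\ge(\xi_1^2+\ell)^s\int|\widehat\varphi_1|^2\,d\eta .
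\]
Integrate in $\xi_1$, use Plancherel's theorem in $x'$, and rescale. This yields
\[
L^2(\lambda_1-\ell^s)\ge\inf_u\int_\R a_L(\xi^2)|\widehat u|^2\,d\xi,\qquad
a_L(v)=L^2\big((\ell+v/L^2)^s-\ell^s\big),
\]
where the infimum is over unit vectors of $L^2(-1,1)$. As $L\to\infty$ we have $a_L(v)\to s\ell^{s-1}v$. By Lemma \ref{compact}, the lower limit of the infimum is at least $s\ell^{s-1}\pi^2/4$. Hence $\liminf L^2(\Lambda_1-\ell)\ge\pi^2/4$. With (\ref{up}), this proves the first assertion.

For $n\ge3$, Hardy's inequality applied to $\widehat\phi$ gives
\[
\int|\eta|^{-2}|\widehat\phi|^2\le\frac4{(n-2)^2}\int_B|x'|^2\phi^2\le\frac4{(n-2)^2}.
\]
By H\"older's inequality and the bound $\ell\le j_n^2$, we conclude that
\[
\Theta_{d,\alpha}\le\big(2j_n/(n-2)\big)^{2-\alpha}.
\]
The right side tends to $1$, since $j_n\sim n/2$.
\end{proof}

\section{Concluding Remarks}

\begin{rem}
Section 2 makes no use of symmetry in its estimate of $\Lambda_2-\Lambda_1$. Conjecture \ref{conj} would therefore follow from (\ref{P}) with $\kappa=\pi^2/d_D^2$ for all convex domains. Symmetry enters our argument only through the vanishing of certain means under the measures $\mu_\sigma$.

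The following heuristic suggests that removing it is a substantial problem. Suppose that $\lambda_1$ failed to be quasi-convex under Minkowski interpolation of two convex bodies in $\R^{d-1}$. A long convex tube with these bodies as its end sections would then behave like a double well. For $d\ge3$ its gap could be made much smaller than $d_D^{-2}$. Thus the conjecture should contain a Brunn--Minkowski inequality for $\lambda_1$ for arbitrary convex bodies, and we know of no proof of such an inequality when $\alpha<2$. In the plane the sections are intervals, and this difficulty does not arise.
\end{rem}

\begin{rem}
The right side of (\ref{antieq}) cannot be replaced by $3\pi^2/(4L^2)$. For the Cauchy process in $(-1,1)$ one has $\lambda_1\approx1.158$ and $\lambda_*=\lambda_2\approx2.755$, see \cite{KKMS}. Hence $\Lambda_*-\Lambda_1\approx6.25$, while $3\pi^2/4\approx7.40$.

It is natural to expect that the constant in (\ref{maineq}) also improves to $3\pi^2-o(1)$ as $d_D^2\Lambda_1\to\infty$. Theorem \ref{anti} proves this for every domain in which some second eigenfunction is antisymmetric with respect to a hyperplane of symmetry. Conjecture 1.1 of \cite{BK2} asserts that this is always so for planar convex domains symmetric in both axes. Our results do not settle that question.
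\end{rem}

\begin{thebibliography}{99}

\bibitem{AC} B. Andrews and J. Clutterbuck, \emph{Proof of the fundamental gap conjecture}, J. Amer. Math. Soc. 24 (2011), 899--916.

\bibitem{BK2} R. Ba\~nuelos and T. Kulczycki, \emph{Eigenvalue gaps for the Cauchy process and a Poincar\'e inequality}, J. Funct. Anal. 234 (2006), 199--225; arXiv:math/0408267.

\bibitem{BK3} R. Ba\~nuelos and T. Kulczycki, \emph{Spectral gap for the Cauchy process on convex, symmetric domains}, Comm. Partial Differential Equations 31 (2006), 1841--1878.

\bibitem{BM} R. Ba\~nuelos and P. J. M\'endez-Hern\'andez, \emph{Sharp inequalities for heat kernels of Schr\"odinger operators and applications to spectral gaps}, J. Funct. Anal. 176 (2000), 368--399.

\bibitem{BaK} F. Barthe and B. Klartag, \emph{Spectral gaps, symmetries and log-concave perturbations}, arXiv:1907.01823.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

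\bibitem{CaS} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007), 1245--1260.

\bibitem{Ch} R. Chen, \emph{Fundamental gaps of the restricted fractional Laplacian on thin planar convex domains}, arXiv:2611.30610.

\bibitem{CS} Z.-Q. Chen and R. Song, \emph{Two-sided eigenvalue estimates for subordinate processes in domains}, J. Funct. Anal. 226 (2005), 90--113.

\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi and B. Maurey, \emph{The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems}, J. Funct. Anal. 214 (2004), 410--427.

\bibitem{CR} D. Cordero-Erausquin and L. Rotem, \emph{Improved log-concavity for rotationally invariant measures of symmetric convex sets}, arXiv:2111.05110.

\bibitem{Da} B. Davis, \emph{On the spectral gap for fixed membranes}, Ark. Mat. 39 (2001), 65--74.

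\bibitem{DFGP} N. De Nitti, X. Fern\'andez-Real, F. Grube and H. Prasad, \emph{Superharmonicity of the fractional ground state}, arXiv:2608.11686.

\bibitem{DK} B. Dyda and T. Kulczycki, \emph{Spectral gap for stable process on convex planar double symmetric domains}, Potential Anal. 27 (2007), 101--132.

\bibitem{ENT} A. Eskenazis, P. Nayar and T. Tkocz, \emph{Gaussian mixtures: entropy and geometric inequalities}, Ann. Probab. 46 (2018), 2908--2945.

\bibitem{FNT} V. Ferone, C. Nitsch and C. Trombetti, \emph{A remark on optimal weighted Poincar\'e inequalities for convex domains}, Rend. Lincei Mat. Appl. 23 (2012), 467--475.

\bibitem{KR} S. Karlin and Y. Rinott, \emph{Classes of orderings of measures and related correlation inequalities I. Multivariate totally positive distributions}, J. Multivariate Anal. 10 (1980), 467--498.

\bibitem{KKMS} T. Kulczycki, M. Kwa\'snicki, J. Ma{\l}ecki and A. St\'os, \emph{Spectral properties of the Cauchy process on half-line and interval}, Proc. London Math. Soc. 101 (2010), 589--622.

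\bibitem{Kw} M. Kwa\'snicki, \emph{Spectral gap estimate for stable processes on arbitrary bounded open sets}, Probab. Math. Statist. 28 (2008), 163--167.

\bibitem{MNT} E. Milman, S. Nakamura and H. Tsuji, \emph{Gaussian inequalities with different covariance matrices -- the heterovariant Gaussian Brunn--Minkowski inequality}, arXiv:2610.13596.

\bibitem{PW} L. E. Payne and H. F. Weinberger, \emph{An optimal Poincar\'e inequality for convex domains}, Arch. Rational Mech. Anal. 5 (1960), 286--292.

\bibitem{Sm} R. G. Smits, \emph{Spectral gaps and rates to equilibrium for diffusions in convex domains}, Michigan Math. J. 43 (1996), 141--157.

\bibitem{YZ} Q. Yu and J. Q. Zhong, \emph{Lower bounds of the gap between the first and second eigenvalues of the Schr\"odinger operator}, Trans. Amer. Math. Soc. 294 (1986), 341--349.

\end{thebibliography}

\end{document}
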